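\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nt}[1]{\|#1\|_{1,\bm\theta}}
\newcommand{\nd}[1]{\|#1\|_{1,\bm d}}
\newcommand{\nf}{\|\bm f\|_1}
\newcommand{\Yh}{\widehat{\bm Y}}
\newcommand{\Ys}{\bm Y^*}
\newcommand{\Yt}{\widetilde{\bm Y}}
\newcommand{\De}{\bm\Delta}

\title{Elementary Proofs of the Recovery Guarantees\\ for Convexified Modularity Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li and Xu proved that a semidefinite relaxation of modularity maximization recovers the communities of a degree-corrected stochastic block model, approximately in sparse graphs and perfectly when the density gap is large enough. We give short, self-contained proofs of all three of their theorems, in slightly stronger form. Perfect clustering follows from one diagonal shift of the noise matrix and one projection, with no separate analysis of the edges within and between clusters. The required spectral norm bound comes from a simple count of even closed walks, in which last exits from vertices are forced. Approximate clustering follows from a second-moment argument with a log-determinant potential. We use neither Grothendieck's inequality nor any result from random matrix theory. The only tail bounds we quote are Markov's inequality and the scalar Chernoff bound.
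\end{abstract}

\section{Introduction}

The degree-corrected stochastic block model (DCSBM) describes networks in which members of one community can have very different degrees \cite{DHM,KN}. Chen, Li and Xu \cite{CLX} proposed to estimate its communities by a convex relaxation of modularity maximization, and proved three theorems about this method. The first bounds a weighted $\ell_1$ error of the solution. The second converts that bound into a misclassification rate. The third, which has by far the longest proof, shows when the solution is exactly the true partition. It allows a growing number of clusters, unequal cluster sizes and unequal degrees.

The proof of perfect clustering in \cite{CLX} splits the objective into four terms and combines two arguments. Within each cluster it builds a dual certificate, verified by Weyl's inequality and the matrix Bernstein inequality. Between clusters it uses a subgradient of the nuclear norm, the norm bound of Bandeira and van Handel \cite{BvH}, and Talagrand's concentration inequality. The proof of approximate clustering rests on Grothendieck's inequality and a union bound over sign vectors.

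In this paper we prove the three theorems without these tools. There are three simplifications.
\begin{itemize}
\item We normalize the noise at each node by its degree parameter \emph{times the total weight of its cluster}. One spectral estimate then covers the whole graph, and the deterministic part of the proof of perfect clustering takes a few lines.
\item That estimate needs only a norm bound of the form $\sigma+R\log n$, where $\sigma^2$ bounds the total variance of a row and $R$ bounds the entries. We prove it directly, by marking the first entrances and last exits of a closed walk.
\item For approximate clustering we bound the expected value of the noise semidefinite program by adding the entries one at a time, using a potential function from online learning \cite{Chr}.
\end{itemize}
Section~\ref{sec:setup} recalls the setting and Section~\ref{sec:theory} states the results. Section~\ref{sec:related} identifies the ideas taken from earlier work. The complete proofs are in Section~\ref{sec:proofs} and Appendix~\ref{app}.

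\section{Problem setup and algorithms}\label{sec:setup}

We write $\ip{\cdot}{\cdot}$ for the trace inner product, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_1$ for the entrywise $\ell_1$ norm. For a nonnegative vector $\bm w$, put
\[
\|\bm Z\|_{1,\bm w}:=\sum_{i,j}w_iw_j|Z_{ij}|.
\]
The relation $x\lesssim y$ means $x\le Cy$ with $C$ an absolute constant. A maximum over an empty set is zero.

\subsection{The degree-corrected stochastic block model}

Fix a partition $C_1^*,\dots,C_r^*$ of $[n]$, degree parameters $\bm\theta\in\mathbb R_+^n$ and a symmetric matrix $\bm B\in\mathbb R_+^{r\times r}$. For $i\in C_a^*$ and $j\in C_b^*$, let $P_{ij}:=\theta_i\theta_jB_{ab}\in[0,1]$.\footnote{This includes $i=j$. The bound $P_{ii}\le1$ is also used in \cite{CLX}, in the proofs of Lemma~1 and Theorem~3 there. Some such convention is necessary, since for singleton clusters one could otherwise make the density gap arbitrarily large without changing the graph.}
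The adjacency matrix $\bm A$ is symmetric with zero diagonal, and its entries $A_{ij}$, $i<j$, are independent Bernoulli$(P_{ij})$ variables. The degrees are $d_i:=\sum_jA_{ij}$. The target is the partition matrix $\Ys$, where $Y^*_{ij}$ is $1$ if $i$ and $j$ lie in the same cluster and $0$ otherwise.

\subsection{Convex relaxation}

Let $\mathcal K$ be the set of $n\times n$ positive semidefinite matrices with unit diagonal. Given a tuning parameter $\lambda$, the estimator $\Yh$ of \cite{CLX} is any optimal solution of
\begin{equation}\label{eq:cvx}
\max\ \ip{\bm Y}{\bm A-\lambda\bm d\bm d^\top}
\quad\text{subject to}\quad \bm Y\in\mathcal K,\quad 0\le Y_{ij}\le1\ \text{ for all } i,j.
\end{equation}

\subsection{Explicit clustering via weighted $k$-median}

Given labels $c:[n]\to[r]$ and nodes $m_1,\dots,m_r$ serving as centers, let $\Yt$ be the matrix whose $i$-th row is row $m_{c(i)}$ of $\Yh$. The doubly weighted $k$-median cost of \cite{CLX} is, in this notation, $\nd{\Yt-\Yh}$. An \emph{approximate $k$-median solution} is a choice of labels and centers whose cost is at most $20/3$ times the minimum.

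\section{Theoretical results}\label{sec:theory}

Theorems~\ref{thm:approx}--\ref{thm:exact} below imply the theorems with the same numbers in the December 2015 version of \cite{CLX}. We give the comparison after each statement.

\subsection{Density gap condition}

Define
\[
G_a:=\sum_{i\in C_a^*}\theta_i,\qquad H_a:=\sum_{b=1}^rB_{ab}G_b,\qquad f_i:=\sum_{j=1}^nP_{ij}=\theta_iH_a\quad(i\in C_a^*).
\]
All three theorems assume the gap condition of \cite{CLX}: the $H_a$ are positive and, for some $\delta>0$,
\begin{equation}\label{eq:gap}
\max_{a<b}\frac{B_{ab}+\delta}{H_aH_b}<\lambda<\min_a\frac{B_{aa}-\delta}{H_a^2}.
\end{equation}

\subsection{Theory of approximate clustering}

\begin{theorem}\label{thm:approx}
Assume \eqref{eq:gap}. With probability at least $0.99$, every solution of \eqref{eq:cvx} satisfies
\[
\nt{\Yh-\Ys}\lesssim\frac1\delta\big(1+\lambda\nf\big)\sqrt{n\nf}.
\]
\end{theorem}

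The bound in \cite{CLX} has the larger quantities $\min_aB_{aa}/H_a^2$ and $\sqrt{n\nf}+n$ in place of $\lambda$ and $\sqrt{n\nf}$.

The $\mathcal F(n,r,p,q,g)$-model is the case in which $B_{aa}=p$ and $G_a=g$ for all $a$, and $B_{ab}=q$ for all $a\ne b$.

\begin{theorem}\label{thm:kmedian}
Assume \eqref{eq:gap} in the $\mathcal F(n,r,p,q,g)$-model. With probability at least $0.99$, the labels $c$ of every approximate $k$-median solution satisfy
\[
\min_\pi\ \sum_{a=1}^r\ \sum_{i\in C_a^*:\ \pi(c(i))\ne a}\theta_i\ \lesssim\ \frac{r^2\sqrt{np}}{\delta},
\]
where $\pi$ ranges over the permutations of $[r]$.
\end{theorem}

The bound in \cite{CLX} has the additional term $rn/(\delta g)$.

\subsection{Theory of perfect clustering}

Let $G_{\min}:=\min_aG_a$ and $\theta_{\min}:=\min_i\theta_i$.

\begin{theorem}\label{thm:exact}
Let $p:=\max_aB_{aa}$ and $q:=\max_{a<b}B_{ab}$. Assume \eqref{eq:gap}, $\theta_{\min}>0$ and
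\begin{equation}\label{eq:assump}
\delta>120\left(\frac{\sqrt{qn}}{G_{\min}}+\sqrt{\frac{p\log n}{G_{\min}\theta_{\min}}}\right).
\end{equation}
Then $\Ys$ is the unique solution of \eqref{eq:cvx} with probability at least $1-2/n$.
\end{theorem}

The theorem in \cite{CLX} is the case $B_{aa}=p$ and $B_{ab}=q$ for all $a\neq b$, with an unspecified constant in \eqref{eq:assump} and probability $1-10/n$.

\section{Related work}\label{sec:related}

The closest work is \cite{CLX}, from which we keep the starting inequality \eqref{eq:basic} and the treatment of the degrees. Our proof of Theorem~\ref{thm:kmedian} is a condensed form of their rounding argument, included so that the account is complete. The use of Grothendieck's inequality in this problem is due to Gu\'edon and Vershynin \cite{GV}.

Projecting away the cluster indicators is standard for block models without degree correction. It appears in the primal analyses of Chen and Xu \cite{CX} and Fei and Chen \cite{FC}. The survey of Li, Chen and Xu \cite[Section 2]{LCX} writes a dual certificate for two clusters as $(\bm I-\bm\Pi)\widetilde{\bm\Lambda}(\bm I-\bm\Pi)$, with $\bm\Pi$ an orthogonal projection. Our matrix $\bm\Lambda$ in Section~\ref{sec:proof_exact} is a weighted analogue. What we add is the choice of a deterministic diagonal shift, proportional to $\theta_iG_a$, which handles unequal degrees and unequal clusters together. Qian, Chen and Minca \cite{QCM} treat the DCSBM with outliers by a primal-dual witness. They allow a general $\bm B$ with entries of comparable size, under a stronger gap condition.

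Lemma~\ref{lem:norm} is not a new estimate. Bandeira and van Handel \cite{BvH} obtain the sharper order $\sigma+R\sqrt{\log n}$, and our summation over walks of a fixed shape follows their Lemma~2.5. They control the sum over shapes by comparison with a Gaussian matrix, using Slepian's lemma and Gaussian concentration. We count the shapes directly, in the tradition of F\"uredi and Koml\'os \cite{FK} and Vu \cite{Vu}. Last exits are a classical device for counting Euler tours \cite{AEB}. We have not seen the particular count used here, but it may well be known.

Lemma~\ref{lem:sdp} adapts an idea of Christiano \cite{Chr}, who used the strong concavity of the log-determinant in a single entry to obtain optimal regret for online max-cut; see also \cite{ACLR,MHT}. Passing from strong concavity to bounds on expected suprema is a standard method in learning theory \cite{KST}. Our contribution is to use this argument in place of Grothendieck's inequality in the block model.

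\section{Discussion}

It is worth seeing why the normalization matters. If the noise entry $A_{ij}-\E A_{ij}$ is divided by $\sqrt{\theta_i\theta_j}$ alone, a single spectral estimate asks for a gap of order $\sqrt{qn+p\max_a|C_a^*|}/G_{\min}$. This charges the noise of the largest cluster to the smallest one, and does not give \eqref{eq:assump}. In \cite{CLX} the loss is avoided by treating the diagonal blocks separately. Dividing also by $\sqrt{G_aG_b}$ avoids it without a second argument. Moreover, \eqref{eq:assump} already forces $\log n/(G_{\min}\theta_{\min})\lesssim\delta$, so the sharp form of the norm bound is not needed. We have not optimized the constants, and the argument does not identify sharp recovery thresholds.

\section{Proofs}\label{sec:proofs}

Let $\Yh$ be any solution of \eqref{eq:cvx}, and set
\[
\De:=\Yh-\Ys,\qquad \bm W:=\bm A-\E\bm A,\qquad \bm M:=\bm f\bm f^\top-\bm d\bm d^\top.
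\]
The matrix $\De$ has zero diagonal and entries in $[-1,1]$. Within a cluster, $\Delta_{ij}\le0$, and \eqref{eq:gap} gives $\lambda f_if_j-P_{ij}\le-\delta\theta_i\theta_j$. Between clusters, $\Delta_{ij}\ge0$ and $\lambda f_if_j-P_{ij}\ge\delta\theta_i\theta_j$. Hence $\delta\nt{\De}\le\ip{\lambda\bm f\bm f^\top-\E\bm A}{\De}$. Adding the optimality condition $0\le\ip{\bm A-\lambda\bm d\bm d^\top}{\De}$, we get
\begin{equation}\label{eq:basic}
\delta\nt{\De}\le\ip{\bm W}{\De}+\lambda\ip{\bm M}{\De}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:approx}}

The variable $\xi:=\max_{\bm Y\in\mathcal K}\ip{\bm W}{\bm Y-\Ys}$ is nonnegative. Since $\E\ip{\bm W}{\Ys}=0$ and $\sum_{i,j}\E W_{ij}^2\le\nf$, Lemma~\ref{lem:sdp} gives $\E\xi\le4\sqrt{n\nf}$. Also $\E(d_i-f_i)^2=\operatorname{Var}(d_i)+P_{ii}^2\le f_i$, so
\[
\E\|\bm d-\bm f\|_1\le\sum_i\sqrt{f_i}\le\sqrt{n\nf},\qquad \E\|\bm d\|_1\le\nf.
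\]
By Markov's inequality, with probability at least $0.99$ none of $\xi$, $\|\bm d-\bm f\|_1$ and $\|\bm d\|_1$ exceeds $300$ times its mean. As $\bm M=\bm f(\bm f-\bm d)^\top+(\bm f-\bm d)\bm d^\top$, on this event
\begin{equation}\label{eq:event}
\xi\lesssim\sqrt{n\nf},\qquad \|\bm M\|_1\lesssim\nf\sqrt{n\nf}.
\end{equation}
The right side of \eqref{eq:basic} is at most $\xi+\lambda\|\bm M\|_1$, and the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:kmedian}}

We work on the event \eqref{eq:event}. Here $\bm f=h\bm\theta$ and $\nf=rgh$, where $h:=(p+(r-1)q)g$. By \eqref{eq:gap}, each of $q$, $\delta$ and $\lambda h^2$ is less than $p$. Thus $pg\le h\le rpg$, $\lambda\nf\le r$ and $\nf/h^2\le r/\delta$. The bound of Theorem~\ref{thm:approx} and \eqref{eq:event} give
\begin{equation}\label{eq:both}
\nt{\De}+\frac{\|\bm M\|_1}{h^2}\lesssim\frac r\delta\sqrt{n\nf}\le\frac{r^2g\sqrt{np}}\delta.
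\end{equation}

\paragraph{Step 1: the fitted matrix.}
Consider the true labels, with the center of each cluster at a node $i$ of that cluster minimizing $\sum_jd_j|\Delta_{ij}|$. By the triangle inequality this choice has cost at most $2\nd{\De}$. So the matrix $\Yt$ of an approximate solution satisfies $\nd{\Yt-\Ys}\le(1+\frac{40}3)\nd{\De}$. If $\bm Z$ has entries in $[-1,1]$, then $\nd{\bm Z}$ and $h^2\nt{\bm Z}$ differ by at most $\|\bm M\|_1$. Applying this on both sides and using \eqref{eq:both},
\begin{equation}\label{eq:fit}
\nt{\Yt-\Ys}\lesssim r^2g\sqrt{np}/\delta.
\end{equation}

\paragraph{Step 2: the labels.}
The $r$ distinct rows of $\Ys$ are $2g$ apart in the distance $\sum_j\theta_j|x_j-y_j|$. For $b\in[r]$, let $\phi(b)$ be the index of a true cluster whose row is nearest to row $m_b$ of $\Yh$. Call a node $i\in C_a^*$ \emph{bad} if $\phi(c(i))\ne a$. For such a node the $i$-th rows of $\Yt$ and $\Ys$ are at least $g$ apart. Hence the total $\bm\theta$-weight $s$ of the bad nodes satisfies $gs\le\nt{\Yt-\Ys}$.

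Suppose that $\phi:[r]\to[r]$ omits $u$ values. The corresponding clusters consist of bad nodes, so $ug\le s$. Also, at most $u$ values of $\phi$ are repeated. Choose a permutation $\pi$ that agrees with $\phi$ wherever the value of $\phi$ is not repeated. A node misclassified under $\pi$ is bad, or lies in a cluster whose index is a repeated value. These nodes have total weight at most $s+ug\le2s$, and \eqref{eq:fit} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:proof_exact}

We may assume $n\ge3$. Put
\[
\epsilon:=\delta/12,\qquad \eta:=\epsilon/p,\qquad \kappa:=G_{\min}\theta_{\min},\qquad H:=\max_aH_a\ge pG_{\min}.
\]
By \eqref{eq:gap}, $q<\lambda H^2<p$ and $\eta<1/12$. By \eqref{eq:assump},
\begin{equation}\label{eq:small}
\epsilon\kappa\ge\eta^2p\kappa\ge100\log n,\qquad \frac p\kappa+\frac{qn}{G_{\min}^2}\le\Big(\frac\epsilon{10}\Big)^2.
\end{equation}

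\paragraph{Step 1: row sums.}
The Chernoff bound says that a sum of independent Bernoulli variables with mean at most $\mu$ deviates from its mean by more than $\eta\mu$ with probability at most $2e^{-\eta^2\mu/3}$. If $\mu\ge p\kappa$, this is at most $2n^{-33}$. Apply it to each $\sum_{j\in C_b^*}A_{ij}$ with $\mu=p\theta_iG_b$, and to each $d_i$ with $\mu=\theta_iH$. There are at most $2n^2$ such sums. So with probability at least $1-1/n$, for all $i$ and $b$,
\begin{equation}\label{eq:rows}
\Big|\sum_{j\in C_b^*}W_{ij}\Big|\le\epsilon\theta_iG_b,\qquad |d_i-f_i|\le\eta\theta_iH+P_{ii}\le2\eta\theta_iH.
\end{equation}
The last step uses $P_{ii}\le1\le\epsilon\kappa\le\eta\theta_iH$. Since $f_i\le\theta_iH$, it follows that
\begin{equation}\label{eq:M}
\lambda|M_{ij}|\le\lambda H^2(4\eta+4\eta^2)\theta_i\theta_j\le5\epsilon\theta_i\theta_j.
\end{equation}

\paragraph{Step 2: a diagonal shift.}
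Let $\bm T$ be the diagonal matrix with $T_{ii}=\theta_iG_a$ for $i\in C_a^*$, and let $\bm N:=\bm T^{-1/2}\bm W\bm T^{-1/2}$. Then $|N_{ij}|\le1/\kappa$. For $i\in C_a^*$, using $|C_a^*|\le G_a/\theta_{\min}$,
\[
\sum_j\E N_{ij}^2\le\sum_b\frac{|C_b^*|B_{ab}}{G_aG_b}\le\frac p\kappa+\frac{qn}{G_{\min}^2}.
\]
Take $k=\lceil\log n\rceil\le2\log n$. Lemma~\ref{lem:norm} and \eqref{eq:small} give
\[
\E\|\bm N\|^{2k}\le n(0.3\epsilon+0.04\epsilon)^{2k}\le n(\epsilon/e)^{2k}\le\epsilon^{2k}/n.
\]
Hence $\|\bm N\|\le\epsilon$ with probability at least $1-1/n$, and then
\begin{equation}\label{eq:psd}
\bm S:=\epsilon\bm T-\bm W\succeq\bm0.
\end{equation}

\paragraph{Step 3: a projection.}
Assume \eqref{eq:rows} and \eqref{eq:psd}. Define $\bm Q$ by $Q_{ij}:=\theta_j/G_b$ if $i$ and $j$ lie in the same cluster $C_b^*$, and $Q_{ij}:=0$ otherwise. Then $\bm Q\Ys=\Ys$, so the positive semidefinite matrix
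\[
\bm\Lambda:=(\bm I-\bm Q)^\top\bm S(\bm I-\bm Q)
\]
satisfies $\ip{\bm\Lambda}{\De}=\ip{\bm\Lambda}{\Yh}\ge0$. By \eqref{eq:rows} and the definition of $\bm T$, for all $i$ and all $j\in C_b^*$,
\[
|(\bm S\bm Q)_{ij}|=\frac{\theta_j}{G_b}\Big|\sum_{l\in C_b^*}S_{il}\Big|\le2\epsilon\theta_i\theta_j.
\]
The same bound holds for the transpose $\bm Q^\top\bm S$. It also holds for $\bm Q^\top\bm S\bm Q$, whose $(i,j)$ entry is $(\theta_i/G_a)\sum_{l\in C_a^*}(\bm S\bm Q)_{lj}$ when $i\in C_a^*$. Thus $|\Lambda_{ij}-S_{ij}|\le6\epsilon\theta_i\theta_j$. Since $\De$ has zero diagonal,
\[
\ip{\bm W}{\De}=-\ip{\bm S}{\De}\le\ip{\bm\Lambda-\bm S}{\De}\le6\epsilon\nt{\De}.
\]
Substituting this and \eqref{eq:M} into \eqref{eq:basic} yields $12\epsilon\nt{\De}\le11\epsilon\nt{\De}$. As $\theta_{\min}>0$, every solution $\Yh$ equals $\Ys$.\qed

\appendix
\section{Supporting lemmas}\label{app}

In both lemmas, $\bm N$ is a symmetric $n\times n$ random matrix with zero diagonal, whose entries above the diagonal are independent, bounded and centered.

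\begin{lemma}\label{lem:sdp}
Let $V:=\sum_{i,j}\E N_{ij}^2$. Then $\E\max_{\bm Y\in\mathcal K}\ip{\bm N}{\bm Y}\le4\sqrt{nV}$.
\end{lemma}

\begin{proof}
The case $V=0$ is trivial, so by scaling assume $V=n$. For symmetric $\bm X$ define
\[
\Phi(\bm X):=\max_{\bm Y\in\mathcal K}\big\{\ip{\bm X}{\bm Y}+\log\det\bm Y\big\}.
\]
The maximizer is positive definite and unique, and $\Phi(\bm0)=0$ by the AM--GM inequality for the eigenvalues.

Fix $\bm X$, its maximizer $\bm Y$, and a pair $i<j$. Let $\bm Y+\bm\Gamma$ be any positive definite matrix in $\mathcal K$, and follow the objective along $\bm Z=\bm Y+s\bm\Gamma$, $0\le s\le1$. Its first derivative at $s=0$ is nonpositive. Its second derivative is $-\Tr\bm L^2$, where $\bm L:=\bm Z^{-1/2}\bm\Gamma\bm Z^{-1/2}$. The columns of $\bm Z^{1/2}$ are unit vectors and $\bm\Gamma=\bm Z^{1/2}\bm L\bm Z^{1/2}$, so $\Gamma_{ij}^2\le\|\bm L\|^2\le\Tr\bm L^2$. Hence the objective at $\bm Y+\bm\Gamma$ is at most $\Phi(\bm X)-\Gamma_{ij}^2/2$.

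Adding $x$ to $X_{ij}$ and $X_{ji}$ changes this objective by $2xY_{ij}+2x\Gamma_{ij}$. Since $2x\Gamma_{ij}-\Gamma_{ij}^2/2\le2x^2$,
\[
\Phi\big(\bm X+x(\bm e_i\bm e_j^\top+\bm e_j\bm e_i^\top)\big)\le\Phi(\bm X)+2xY_{ij}+2x^2.
\]
Now build $\bm N$ from $\bm0$ one pair of entries at a time. The current maximizer is independent of the next entry, so the linear term has mean zero. This gives $\E\Phi(\bm N)\le V=n$. Finally, for any $\bm Y\in\mathcal K$, evaluating the objective at $(\bm Y+\bm I)/2$ shows that $\ip{\bm N}{\bm Y}\le2\Phi(\bm N)+2n\log2$. The mean of the right side is at most $4n$.
\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that $|N_{ij}|\le R$ for all $i,j$ and $\sum_j\E N_{ij}^2\le\sigma^2$ for all $i$. Then for every integer $k\ge1$,
\[
\E\|\bm N\|^{2k}\le n(3\sigma+2kR)^{2k}.
\]
\end{lemma}

\begin{proof}
Let $\bm X:=\bm N-\bm N'$, where $\bm N'$ is an independent copy of $\bm N$. By Jensen's inequality, $\E\|\bm N\|^{2k}\le\E\|\bm X\|^{2k}\le\E\Tr\bm X^{2k}$. Expand the trace as a sum over closed walks of length $2k$ in the complete graph on $[n]$. The entries of $\bm X$ have symmetric distributions, so only \emph{even} walks contribute, namely those that use every undirected edge an even number of times. The \emph{shape} of a walk with $t+1$ distinct vertices is obtained by renaming them $0,1,\dots,t$ in order of appearance. Each of the vertices $1,\dots,t$ has a \emph{first entrance} step and a \emph{last exit} step.

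Fix an even shape. The edges of its first entrances form a tree, and each is used at least twice, so $t\le k$. A walk of this shape contributes at most $(2R)^{2k-2t}\prod\E X_{ij}^2$, the product being over the tree edges. Sum over the choices of the vertices named $t,t-1,\dots,0$, in that order. Each of the first $t$ sums removes a leaf of the tree and gives a factor of at most $2\sigma^2$. So the shape contributes at most $n(2\sigma^2)^t(2R)^{2k-2t}$.

It remains to count the shapes. After its last exit from a vertex $v\ne0$, the walk never returns to $v$. That step must therefore use the unique edge at $v$ that has so far been used an odd number of times. In particular, \emph{a last exit is determined by the preceding steps, and is not a first entrance}. A first entrance is also determined, since it leads to the next unused name. A shape is thus specified by the positions of its $t$ first entrances and $t$ last exits, together with the destinations of the other $2k-2t$ steps. Each such destination differs from the current vertex, which leaves at most $t\le k$ choices. So the number of even shapes with $t+1$ vertices is at most
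\[
\binom{2k}{2t}\binom{2t}{t}k^{2k-2t}\le\binom{2k}{2t}4^tk^{2k-2t}.
\]
By the binomial theorem,
\[
\E\Tr\bm X^{2k}\le n\sum_{t=1}^k\binom{2k}{2t}(8\sigma^2)^t(2kR)^{2k-2t}\le n(3\sigma+2kR)^{2k}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AEB} T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin}, 28:203--217, 1951.

\bibitem{ACLR} P. Awasthi, M. Charikar, K. A. Lai and A. Risteski. Label optimal regret bounds for online local learning. In \emph{COLT}, 2015. arXiv:1503.02193.

\bibitem{BvH} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44(4):2479--2506, 2016.

\bibitem{CLX} Y. Chen, X. Li and J. Xu. Convexified modularity maximization for degree-corrected stochastic block models. arXiv:1512.08425, December 2015.

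\bibitem{CX} Y. Chen and J. Xu. Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. \emph{J. Mach. Learn. Res.}, 17, 2016.

\bibitem{Chr} P. Christiano. Online local learning via semidefinite programming. In \emph{STOC}, pages 468--474, 2014. arXiv:1403.5287.

\bibitem{DHM} A. Dasgupta, J. Hopcroft and F. McSherry. Spectral analysis of random graphs with skewed degree distributions. In \emph{FOCS}, 2004.

\bibitem{FC} Y. Fei and Y. Chen. Exponential error rates of SDP for block models: beyond Grothendieck's inequality. arXiv:1705.08391, 2017.

\bibitem{FK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica}, 1:233--241, 1981.

\bibitem{GV} O. Gu\'edon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. arXiv:1411.4686, 2014.

\bibitem{KST} S. M. Kakade, S. Shalev-Shwartz and A. Tewari. Regularization techniques for learning with matrices. \emph{J. Mach. Learn. Res.}, 13, 2012. arXiv:0910.0610.

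\bibitem{KN} B. Karrer and M. E. J. Newman. Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E}, 83:016107, 2011.

\bibitem{LCX} X. Li, Y. Chen and J. Xu. Convex relaxation methods for community detection. arXiv:1810.00315, 2018.

\bibitem{MHT} K. Moridomi, K. Hatano and E. Takimoto. Online linear optimization with the log-determinant regularizer. arXiv:1710.10002, 2017.

\bibitem{QCM} X. Qian, Y. Chen and A. Minca. Clustering degree-corrected stochastic block model with outliers. arXiv:1906.03305, 2019.

\bibitem{Vu} V. H. Vu. Spectral norm of random matrices. \emph{Combinatorica}, 27:721--736, 2007.

\end{thebibliography}

\end{document}
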